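\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[width=14cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\so}{\mathrm{so}}
\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\lar}[1]{\lambda^{(#1)}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Characters twisted by roots of unity for all root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
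Littlewood showed that a Schur function factorises when its variables are twisted by a root of unity. Analogues for the other classical groups and their universal characters are due to Lecouvey, Ayyer and Kumari, and Albion. We prove a single formula of this kind for all simple groups, including spin representations and exceptional types. The twisted variables become a coset of the centre of a Levi subgroup. The product becomes an irreducible character of a smaller group, summed over at most three embeddings. For cosets through the principal element we determine exactly which Levi subgroups admit such a formula. Type $B$ yields factorisations of universal characters in which a set of roots of unity is adjoined to the twisted alphabet. Albion's theorems correspond to the empty set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta$ be a primitive $t$-th root of unity. Littlewood \cite[\S7.3]{Littlewood40} evaluated the Schur function $s_\la$ at the $nt$ variables $\zeta^jx_i$ and found that the result is either zero or, up to sign, a product of $t$ Schur functions in the $x_i^t$. The $t$-core of $\la$ decides which case occurs, and the $t$-quotient indexes the factors. Prasad \cite{Prasad16} rediscovered this as an extension of Kostant's theorem on character values at a Coxeter element \cite{Kostant76}.

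Symplectic and orthogonal versions were found by Lecouvey \cite{Lecouvey09a} and by Ayyer and Kumari \cite{AK22}. Albion \cite{Albion23} proved them for the universal characters (see also \cite{Lecouvey09b}), and later placed these in a family of Hamel--King determinants \cite{Albion25}. Specialisations with additional variables are treated in \cite{AK25,Kumari22,Marin26a,Marin26b}. All of this work concerns classical groups, taken one family at a time. The results we know of for general groups concern single elements. The closest is that of Nadimpalli, Pattanayak and Prasad \cite{NPP25}, who express the value of a character at a principal torsion element through the dimension of a representation of a smaller group. They point out that the classical factorisations relate characters on whole families of elements, and leave that problem aside. Karmakar \cite{Karmakar26a,Karmakar26b} has recently computed exceptional characters at elements of orders two and three.

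In this article we treat such families for every root system. Our starting point is that Littlewood's variables form a coset of the centre of the Levi subgroup $\GL_t^n$ of $\GL_{nt}$. For an arbitrary Levi subgroup $L$ we expand each irreducible character, on such a coset, in terms of one irreducible character of a smaller group. We then isolate a condition on $L$, which we call being \emph{balanced}, under which the expansion becomes a formula of Littlewood's type. These two proofs do not use the classification of root systems. For the coset through the principal element the condition is also necessary, and we list all Levi subgroups satisfying it. There are examples in $E_6$, $E_7$, $E_8$ and $F_4$, and none in $G_2$.

The three main theorems of \cite{Albion23}, for $t$ of either parity, all follow from the case of the odd spin groups. The same case gives more, since a set of roots of unity may be adjoined to the twisted alphabet. This bears on the problem, raised in \cite[\S6.1]{Albion23}, of bringing factorisations with additional variables into the universal setting.

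Section~\ref{Sec_prelim} fixes notation and Section~\ref{Sec_results} states the results. Section~\ref{Sec_aux} contains three lemmas, on which the proofs in Section~\ref{Sec_proofs} rest. Section~\ref{Sec_other} explains the relation with other factorisations and records what is left open.

\section{Preliminaries}\label{Sec_prelim}

\subsection{Root systems at a root of unity}
Let $G$ be a simply connected simple complex algebraic group, with roots $\Phi\supset\Phi^+$, Weyl group $W$, weight lattice $P$ and Weyl vector $\rho$. Simple roots $\al_i$ and fundamental weights $\varpi_i$ are numbered as in \cite{Bourbaki}, whose tables we use freely. We normalise the invariant form so that short roots have $(\al,\al)=2$, and identify the Cartan subalgebra $\hh$ with $P\otimes\C$.

Fix an integer $d\geq2$ and write $q^s=\exp(2\pi\mathrm{i}s/d)$. For $\mu,h\in\hh$ put $e^\mu(h)=q^{(\mu,h)}$. Characters are thereby functions on $\hh$, and we call the torus element represented by $\rho$ \emph{principal}. Throughout, $\chi_\la$ is the irreducible character of highest weight $\la$, and
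\[
x=\la+\rho .
\]

Let $\ell_\al$ be the order of $q^{(\al,\al)/2}$ and put $\al^*=\ell_\al\al$. The $\al^*$ form a root system $\Phi^*$, similar to $\Phi$ or to its dual, which is familiar from Lusztig's quantum Frobenius map \cite{Lusztig93}. Its root lattice $Q^*$ satisfies $(Q^*,P)\subseteq d\Z$. For $y\in P$ define
\[
\Phi_y=\{\al\in\Phi:(y,\al)\in d\Z\},\qquad
\Phi_y^+=\Phi_y\cap\Phi^+,\qquad
\delta_y=\frac12\sum_{\al\in\Phi_y^+}\al^*,
\]
and let $W_y$ be the Weyl group of $\Phi_y$. The system $\Phi_y$ depends only on the coset $y+Q^*$. A root $\al$ lies in $\Phi_y$ exactly when $y$ is integral for $\al^*$, so $W_y$ preserves this coset.

Let $H_\la$ be the reductive Lie algebra with Cartan subalgebra $\hh$ and roots $\{\al^*:\al\in\Phi_x\}$. Its irreducible character of highest weight $x-\delta_x$ is
\[
\psi_\la=\frac{\sum_{v\in W_x}\sgn(v)e^{vx}}{e^{\delta_x}\prod_{\al\in\Phi_x^+}(1-e^{-\al^*})}.
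\]
This is a product over the simple factors of $H_\la$, times an exponential from its centre. It plays the part of Littlewood's product over the $t$-quotient.

\subsection{Levi subgroups}
Let $L$ be a standard Levi subgroup, with roots $\Phi_L$ and Weyl group $W_L$, and let $\zz=\Phi_L^\perp\subseteq\hh$ be the Lie algebra of its centre. For $y\in P$ put
\[
A^L_y=\sum_{v\in W_L}\sgn(v)e^{vy},\qquad \Theta^L_y=A^L_y/A^L_\rho .
\]
Here $A_\rho^L=e^\rho\prod_{\al\in\Phi_L^+}(1-e^{-\al})$, and $\Theta^L_y$ is zero or, up to sign, an irreducible character of $L$. We also need the polynomials
\[
\pi^L_y(\mu)=\prod_{\al\in\Phi_y^+\cap\Phi_L}(\mu,\al^*),\qquad
\bar\pi_y(\mu)=\prod_{\al\in\Phi_y^+\setminus\Phi_L}(\mu,\al^*),
\]
and, for $\nu,y\in P$, the following functions on $\zz$:
\[
D_\nu=e^\rho\prod_{\al\in\Phi^+\setminus\Phi_L}\big(1-q^{-(\nu,\al)}e^{-\al}\big),\qquad
E_y=e^{\delta_y}\prod_{\al\in\Phi_y^+\setminus\Phi_L}\big(1-e^{-\al^*}\big).
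\]
Grouping Weyl's character formula by cosets of $W_L$, as in \cite{GKRS98}, gives
\begin{equation}\label{Eq_G}
D_\nu(h)\chi_\la(\nu+h)=\sum_{w\in W_L\backslash W}\sgn(w)\,\Theta^L_{wx}(\nu)\,e^{wx}(h)\qquad(h\in\zz).
\end{equation}

Let $u$ be a shortest element of a double coset $W_LuW_x$, and put $y=ux$. Then $u\Phi_x^+=\Phi_y^+$. Moreover $\Phi_y\cap\Phi_L$ is a standard parabolic subsystem of $\Phi_y$, and its Weyl group is $W_y\cap W_L$, the pointwise stabiliser of $\zz$ in $W_y$. The same grouping for $\psi_\la$, together with Weyl's dimension formula, gives
\begin{equation}\label{Eq_H}
E_y(h)\psi_\la(u^{-1}h)=\sum_{v\in(W_y\cap W_L)\backslash W_y}\sgn(v)\frac{\pi^L_y(vy)}{\pi_y^L(\delta_y)}\,e^{vy}(h)\qquad(h\in\zz).
\end{equation}

Call $y\in P$ \emph{$L$-minimal} if $\abs{\Phi_y\cap\Phi_L}=\abs{\Phi_\rho\cap\Phi_L}$. By Lemma~\ref{Lem_poly} this is the least possible value. Let $U_\la$ contain one shortest element $u$ from each double coset $W_LuW_x$ for which $ux$ is $L$-minimal.

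A \emph{layer} is a nonempty set $C_\beta=\{\al\in\Phi:\al^*|_\zz=\beta\}$ with $\beta\neq0$. Its roots are all positive or all negative. For a layer $C$ and $y\in P$ let
\[
F_{C,y}(z)=\prod_{\al\in C}\big(1-q^{(y,\al)}z^{d/\ell_\al}\big).
\]
The zeros of this polynomial are $d$-th roots of unity, and its order at $z=1$ is $\abs{C\cap\Phi_y}$. We call $C$ \emph{free} if $F_{C,\rho}=(1-z^d)^{m_C}$ for some $m_C$, and we call $L$ \emph{balanced} if all its layers are free. In simply laced types this says that the heights of the roots in each layer are equidistributed modulo $d$.

In a classical group $L$ has \emph{blocks} $\GL_{a_1},\dots,\GL_{a_n}$. Outside type $A$ it also has a \emph{tail} of the same type as $G$ and of rank $b\geq0$. In type $D$ we take $b\neq1$ and work up to the diagram automorphism.

\subsection{Universal characters}
We follow the notation of \cite[\S2]{Albion23}. Thus $\mathrm{o}_\la$, $\sp_\la$, $\so_\la$ and $\rs_{\la,\mu}$ are the universal characters of Koike and Terada \cite{KT87,Koike89,Koike97}, and $\varphi_t$ is the endomorphism of the ring of symmetric functions sending $h_r$ to $h_{r/t}$ if $t\mid r$ and to zero otherwise. We write $f[X+c]$ for the image of $f$ under $p_k\mapsto p_k+c$, and $\tilde\la$ for the $t$-core of a partition $\la$. Four known facts will be used.
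\begin{enumerate}
\item[(U1)] We have $\varphi_ts_{\la/\mu}=0$ unless $\la/\mu$ is tileable by $t$-ribbons. In that case $\varphi_ts_{\la/\mu}=\sgn_t(\la/\mu)\prod_rs_{\lar{r}/\mu^{(r)}}$, where $\sgn_t$ is the ribbon sign \cite[p.~91]{Macdonald95}.
\item[(U2)] For $l(\la)\leq N$, the characters of $\mathrm{Spin}_{2N+1}$ of highest weights $\la$ and $\la+(\frac12,\dots,\frac12)$ are $\so_\la(z_1^{\pm},\dots,z_N^{\pm})$ and $\prod_i(z_i^{1/2}+z_i^{-1/2})\,\sp_\la(z_1^\pm,\dots,z_N^\pm)$.
\item[(U3)] If the alphabet $Z$ is closed under inversion and $\abs{Z}\geq l(\la)+l(\mu)$, then $\rs_{\la,\mu}(Z)$ is the value at $Z$ of the general linear character of highest weight $(\la_1,\la_2,\dots,-\mu_2,-\mu_1)$.
\item[(U4)] For $f=\so$ or $\sp$ we have $f_\la=\sum_\mu\pm s_{\la/\mu}$. The sum is over self-conjugate or symplectic partitions respectively, and the sign depends only on $\mu$. Hence $f_\la[X+Y]=\sum_\mu s_{\la/\mu}[X]f_\mu[Y]$.
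\end{enumerate}

\section{Summary of results}\label{Sec_results}

Our first result holds for every Levi subgroup.

\begin{theorem}\label{Thm_expand}
Let $\nu\in P$ be $L$-minimal. For $h\in\zz$,
\[
D_\nu(h)\chi_\la(\nu+h)=\sum_{u\in U_\la}c_u\,E_{ux}(h)\,\psi_\la(u^{-1}h),
\qquad
c_u=\sgn(u)\,\Theta^L_{ux}(\nu)\,\frac{\pi^L_{ux}(\delta_{ux})}{\pi^L_{ux}(ux)}.
\]
\end{theorem}

When $L$ is balanced the factors $D_\nu$ and $E_{ux}$ cancel. This gives our main theorem.

\begin{theorem}\label{Thm_main}
Let $L$ be balanced and let $\nu\in P$ be $L$-minimal. For $h\in\zz$,
\begin{equation}\label{Eq_main}
\chi_\la(\nu+h)=\sum_{u\in U_\la}c_u\,\psi_\la(u^{-1}h).
\end{equation}
The sum is empty unless $\abs{\Phi_x}=\abs{\Phi_\rho}$. If this equality holds, then $\chi_\la(\rho)\neq0$ and
\begin{equation}\label{Eq_main2}
\frac{\chi_\la(\rho+h)}{\chi_\la(\rho)}=\sum_{u\in U_\la}p_u\,\frac{\psi_\la(u^{-1}h)}{\psi_\la(0)},
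\qquad p_u=\frac{\bar\pi_\rho(\rho)}{\bar\pi_{ux}(\delta_{ux})}.
\end{equation}
The $p_u$ are positive rational numbers with sum $1$.
\end{theorem}

The condition $\abs{\Phi_x}=\abs{\Phi_\rho}$ replaces the conditions on the $t$-core in the classical results. The constant $\chi_\la(\rho)$ is the explicit product \eqref{Eq_qdim}. The next theorem shows that even a weak form of \eqref{Eq_main2} forces $L$ to be balanced.

\begin{theorem}\label{Thm_class}
For $L\neq G$ the following are equivalent.
\begin{enumerate}
\item For every $\la$, the function $h\mapsto\chi_\la(\rho+h)$ on $\zz$ is a linear combination of the functions $h\mapsto\psi_\la(u^{-1}h)$ with $u\in W$.
\item $L$ is balanced.
\item $(G,d,L)$ occurs in the following table, where congruences are modulo $d$.
\end{enumerate}
\begin{center}\upshape
\begin{tabular}{lll}
$G$ & $d$ & $L$\\ \hline
$A$ & any & all $a_i\equiv0$, with at most one exception\\
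$B$ & odd & all $a_i\equiv0$, except that one may be $\equiv1$ if $2b+1\equiv0$\\
$C$ & odd & all $a_i\equiv0$, except that one may be $\equiv-1$ if $b\equiv0$\\
$D$ & odd & all $a_i\equiv0$, except that one may be $\equiv1$ if $b\equiv0$\\
$B$ & $4\mid d$ & all $a_i$ divisible by $d/2$\\
$C$ & even & $n=a_1=1$ and $b+1\equiv d/2$\\
$D$ & even & $n=a_1=1$ and $b\equiv0$\\
$E_6$ & $2,4,5,8$ & $D_4$ for $d=2,4$; \ $D_5$ for $d=2,4,8$; \ $A_4A_1$ for $d=5$\\
$E_7$ & $3,5,7,9$ & $E_6$ for $d=3,9$; \ $A_4A_2$ for $d=5$; \ $A_6$ for $d=7$\\
$E_8$ & $7$ & $A_6A_1$\\
$F_4$ & $8$ & $C_3$
\end{tabular}
\end{center}
\end{theorem}

The sums in Theorem~\ref{Thm_main} are always very short.

\begin{prop}\label{Prop_terms}
If $L$ is balanced then $\abs{U_\la}\leq3$, and this bound is attained. In classical types $\abs{U_\la}\leq2$. In type $A$, and in any type when $\Phi_x$ is $W$-conjugate to $\Phi_\rho$, we have $\abs{U_\la}\leq1$.
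\end{prop}

Finally we turn to the universal characters. Let $t\geq2$, and let $A$ be a set of $2b$ nonreal $t$-th roots of unity which is closed under inversion. Define an endomorphism $\varphi_t^A$ of the ring of symmetric functions over $\C$ by
\[
\sum_{r\geq0}z^r\varphi_t^Ah_r=\prod_{a\in A}\frac1{1-az}\sum_{r\geq0}z^{rt}h_r .
\]
It twists the alphabet and then adjoins $A$. Given a partition $\la$, choose $n$ with $N=nt+b\geq l(\la)$, and compute the $t$-quotient $(\lar{0},\dots,\lar{t-1})$ from the $N$ beta numbers $\la_i+N-i$. Let $n_r$ be the number of these which are congruent to $r$ modulo $t$, and put
\[
R_{r,s}=\rs_{\lar{r},\lar{s}}[X+n_r+n_s-2n].
\]
Neither the quotient nor $R_{r,s}$ depends on $n$.

\begin{theorem}\label{Thm_univ}
For every partition $\la$,
\begin{align*}
\varphi_t^A\so_\la&=\sgn_t(\la/\tilde\la)\,\so_{\tilde\la}(A)
\prod_{r=0}^{\lfloor(t-2)/2\rfloor}R_{r,t-r-1}\times
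\begin{cases}1&t\text{ even},\\ \so_{\lar{(t-1)/2}}&t\text{ odd},\end{cases}\\
\varphi_t^A\sp_\la&=\sgn_t(\la/\tilde\la)\,\sp_{\tilde\la}(A)\,\sp_{\lar{t-1}}
\prod_{r=0}^{\lfloor(t-3)/2\rfloor}R_{r,t-r-2}\times
\begin{cases}\so_{\lar{(t-2)/2}}&t\text{ even},\\ 1&t\text{ odd}.\end{cases}
\end{align*}
Both sides vanish unless $n_r+n_s-2n\in\{0,1\}$ for each factor $R_{r,s}$, and $n_r=n$ for each remaining index $r$.
\end{theorem}

Suppose $A$ is empty. By (U4) the constant is then $\pm1$ if $\tilde\la$ is self-conjugate, respectively symplectic, and zero otherwise. As $\sum_rn_r=nt$, in the nonzero case all the shifts vanish. We recover \cite[Theorems~3.3 and~3.4]{Albion23}, with the signs in the form given in \cite{Albion25}. The orthogonal case is deduced in Section~\ref{Sec_other}.

\section{Auxiliary results}\label{Sec_aux}

The inequality in our first lemma is, for simply laced systems, a theorem of Serre; see \cite[Theorem~1]{EKV09} and \cite{NPP25}.

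\begin{lemma}\label{Lem_poly}
For all $\nu\in P$ we have $\abs{\Phi_\nu\cap\Phi_L}\geq\abs{\Phi_\rho\cap\Phi_L}$. If $\nu$ is $L$-minimal and $y\in P$, there is a constant $c$ such that
\[
\Theta^L_{y'}(\nu)=c\,\pi_y^L(y')\qquad\text{for all }y'\in y+Q^*,
\]
and $c=0$ unless $y$ is $L$-minimal.
\end{lemma}

\begin{proof}
Let $k=\abs{\Phi_\nu^+\cap\Phi_L}$ and take $h\in\hh$ generic. The function $\epsilon\mapsto A^L_\rho(\nu+\epsilon h)$ vanishes to order exactly $k$ at $\epsilon=0$. Hence, for a constant $K$ independent of $y'$,
\[
\Theta^L_{y'}(\nu)=K\sum_{v\in W_L}\sgn(v)\,q^{(vy',\nu)}(vy',h)^k .
\]
Each $q^{(vy',\nu)}$ is constant on $y+Q^*$. So on this coset $\Theta^L_{y'}(\nu)$ agrees with a homogeneous polynomial $p(y')$ of degree $k$.

For $\al\in\Phi_y\cap\Phi_L$ the reflection in $\al$ preserves the coset and negates $\Theta^L_{y'}$. The coset is Zariski dense, so the reflection negates $p$. Thus $\pi^L_y$ divides $p$. For $y=\rho$ we have $p(\rho)=1$, which proves the inequality. The other claims follow by comparing degrees.
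\end{proof}

This proof uses only that the numbers $(\al,\al)/2$ are positive integers. It therefore applies to any root subsystem $\Psi\subseteq\Phi$, with its own weight lattice and any base. In that setting the inequality reads as follows.
\begin{enumerate}
\item[(M)] Among the homomorphisms $\theta:\Z\Psi\to\C^\times$ with $\theta(\gamma)^{\ell_\gamma}=1$ for all simple $\gamma$, the one given by $\theta(\gamma)=q^{(\gamma,\gamma)/2}$ has the fewest roots in its kernel.
\end{enumerate}

The next lemma is the key step. It transfers freeness from $\rho$ to every $L$-minimal weight.

\begin{lemma}\label{Lem_free}
If $L$ is balanced and $y$ is $L$-minimal, then $F_{C,y}=(1-z^d)^{m_C}$ for every layer $C$.
\end{lemma}

\begin{proof}
Let $C=C_\beta$. By downward induction we may assume the claim for the layers $C_{k\beta}$ with $k\geq2$. The set
\[
\Psi=\{\al\in\Phi:\al^*|_\zz\in\Z\beta\}
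\]
is a root system, whose rank exceeds that of $\Phi_L$ by one. Take $\Phi_L^+\cup\bigcup_{k\geq1}C_{k\beta}$ as its positive roots. Its base then consists of the simple roots of $L$ and one further root $\gamma$. As $C$ is nonempty, $\gamma\in C$.

For a $d$-th root of unity $w$, define
\[
\theta_{y,w}(\al)=q^{(y,\al)}w^{kd/\ell_\al}\qquad\text{whenever }\al^*|_\zz=k\beta .
\]
The integer $kd/\ell_\al$ is linear in $\al$, since $\al|_\zz=(k/\ell_\al)\beta$. So $\theta_{y,w}$ is a homomorphism of the kind allowed in (M). The number of positive roots in its kernel is
\begin{equation}\label{Eq_count}
\abs{\Phi_y^+\cap\Phi_L}+\sum_{k\geq1}\operatorname{ord}_{z=w^k}F_{C_{k\beta},y}.
\end{equation}
As $w$ varies, $\theta_{\rho,w}(\gamma)$ runs over all $\ell_\gamma$-th roots of unity. Hence one of the $\theta_{\rho,w}$ is the minimising homomorphism of (M). Since $L$ is balanced, the minimum is
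$\abs{\Phi_\rho^+\cap\Phi_L}+\sum_{k\geq1}m_{C_{k\beta}}$.

Compare this with \eqref{Eq_count}, using the $L$-minimality of $y$ and the induction hypothesis. We find that $F_{C,y}$ vanishes to order at least $m_C$ at every $d$-th root of unity. Its degree is $dm_C$ and its constant term is $1$, so the claim follows.
\end{proof}

The last lemma is the usual principal specialisation, taken at a root of unity as in \cite{NPP25}. Put
\[
B^L(y)=\prod_{\al\in\Phi_L^+\cap\Phi_y}(y,\al)\prod_{\al\in\Phi_L^+\setminus\Phi_y}\big(1-q^{-(y,\al)}\big).
\]

\begin{lemma}\label{Lem_qdim}
If $y$ is $L$-minimal then
\begin{equation}\label{Eq_qdim}
\Theta^L_y(\rho)=q^{(y-\rho,\rho)}B^L(y)/B^L(\rho).
\end{equation}
This is nonzero when $y$ is regular. For $L=G$ and $y=x$ it equals $\chi_\la(\rho)$.
\end{lemma}

\begin{proof}
We have $A^L_y(s\rho)=A^L_\rho(sy)=q^{s(y,\rho)}\prod_{\al\in\Phi_L^+}(1-q^{-s(y,\al)})$. Divide by the same expression for $y=\rho$ and let $s\to1$.
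\end{proof}

\section{Proofs of theorems}\label{Sec_proofs}

\subsection{Proof of Theorem~\ref{Thm_expand}}
Split the sum \eqref{Eq_G} into double cosets $W_LuW_x$, with $u$ shortest, and put $y=ux$. The cosets of $W_L$ in $W_LuW_x=W_LW_yu$ are represented by the elements $vu$ with $v\in(W_y\cap W_L)\backslash W_y$. Each $vy$ lies in $y+Q^*$. By Lemma~\ref{Lem_poly} the double coset contributes nothing unless $y$ is $L$-minimal. If it is, the contribution is
\[
\sgn(u)\frac{\Theta_y^L(\nu)}{\pi_y^L(y)}\sum_v\sgn(v)\,\pi_y^L(vy)\,e^{vy}(h).
\]
By \eqref{Eq_H} this equals $c_uE_y(h)\psi_\la(u^{-1}h)$. \qed

\subsection{Proof of Theorem~\ref{Thm_main}}
Let $y$ be $L$-minimal. By Lemma~\ref{Lem_free}, each layer $C$ contains exactly $m_C$ roots of $\Phi_y$. Let $C=C_\beta$ be a positive layer and put $z=e^{-\beta/d}$. On $\zz$ we have $e^{-\al}=z^{d/\ell_\al}$ for $\al\in C$. Applying Lemma~\ref{Lem_free} to $\nu$ and the layer $-C$ gives
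\[
\prod_{\al\in C}\big(1-q^{-(\nu,\al)}e^{-\al}\big)=(1-e^{-\beta})^{m_C}=\prod_{\al\in C\cap\Phi_y}(1-e^{-\al^*}).
\]
Also $\sum_{\al\in C}1/\ell_\al=m_C$, so $\rho$ and $\delta_y$ both restrict to $\frac12\sum m_{C_\beta}\beta$, summed over the positive layers. Hence $D_\nu=E_y$, and \eqref{Eq_main} follows from Theorem~\ref{Thm_expand}.

The count of roots in each layer also shows that $\abs{\Phi_y}=\abs{\Phi_\rho}$. So $U_\la$ is empty unless $\abs{\Phi_x}=\abs{\Phi_\rho}$. Assume this equality and take $\nu=\rho$. Then $\chi_\la(\rho)\neq0$ by Lemma~\ref{Lem_qdim}.

Let $u\in U_\la$ and $y=ux$. Dividing $F_{-C,y}=(1-z^d)^{m_C}$ by $(1-z)^{m_C}$ and setting $z=1$ gives
\[
\prod_{\al\in C\setminus\Phi_y}\big(1-q^{-(y,\al)}\big)=\prod_{\al\in C\cap\Phi_y}\ell_\al .
\]
Thus $B^G(y)=B^L(y)\bar\pi_y(y)$, and likewise for $\rho$. Applying \eqref{Eq_qdim} to both $G$ and $L$,
\[
\sgn(u)\chi_\la(\rho)=\Theta^G_y(\rho)=\Theta^L_y(\rho)\,\bar\pi_y(y)/\bar\pi_\rho(\rho).
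\]
By the dimension formula $\psi_\la(0)=\pi_y^G(y)/\pi_y^G(\delta_y)$. Therefore $c_u=p_u\chi_\la(\rho)/\psi_\la(0)$, which is \eqref{Eq_main2}. The $p_u$ are positive and rational by their definition, and setting $h=0$ shows that their sum is $1$. \qed

\subsection{Proof of Theorem~\ref{Thm_class}: the table}\label{Sec_table}
We first prove that (2) and (3) are equivalent. Write $[a]_\xi=1+\xi+\dots+\xi^{a-1}$, and $\binom ak_\xi$ for the Gaussian binomial coefficient. A layer $C$ on which $\ell_\al=d$ is free exactly when $\sum_{\al\in C}\xi^{(\rho,\al)}$ vanishes at every $d$-th root of unity $\xi\neq1$. We call this expression the \emph{sum} of the layer, and compute it up to a power of $\xi$.

\subsubsection*{Classical types}
Use the standard coordinates $\epsilon_i$. Put $t=d/2$ in type $B$ with $d$ even, and $t=d$ otherwise. A layer joining two blocks of sizes $a$ and $a'$ is free exactly when $[a]_\xi[a']_\xi$ vanishes at the nontrivial $t$-th roots of unity, that is, when $t\mid a$ or $t\mid a'$. So these layers are all free exactly when at most one block has size not divisible by $t$. This settles type $A$.

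In the other types a block of size $a$ gives up to two more positive layers. If all $\ell_\al=d$, their sums are
\begin{align*}
B:&\quad [a]_{\xi^2}[2b+1]_\xi\frac{1+\xi^{2b-1}}{1+\xi} &&\text{and}\quad \tbinom a2_{\xi^2},\\
C:&\quad [a]_\xi[b]_\xi(1+\xi^{b+1}) &&\text{and}\quad \tbinom{a+1}2_\xi,\\
D:&\quad [a]_\xi[b]_\xi(1+\xi^{b-1}) &&\text{and}\quad \tbinom a2_\xi .
\end{align*}
For odd $d$ the factors $1+\xi^k$ never vanish, and we read off the three rows of the table.

In type $D$ with $d$ even, $\binom a2_{-1}=\lfloor a/2\rfloor$ forces $a=1$. The first sum then vanishes if $d\mid b$. If $d\nmid b$, its vanishing at $q$ requires $q^{b-1}=-1$. This forces $d>2$, and then the sum equals $2$ at $q^2$.

In type $C$ with $d$ even, the layer $\{\epsilon_i+\epsilon_{i'}:i<i'\}$ of a block again forces $a=1$. The other layer is $\{\epsilon_i\pm\epsilon_j,2\epsilon_i\}$ with $j$ in the tail. Its reciprocal zeros are proportional to $q^{-b},\dots,q^b$ and $-1$. They are equidistributed exactly when $b+1\equiv d/2$.

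In type $B$ with $d=2t$, one layer of a block is $\{\epsilon_i,\epsilon_i+\epsilon_{i'}\}$. Its polynomial is
\[
\prod_i(1-\xi_iz)\prod_{i<i'}(1-\xi_i\xi_{i'}z^2),
\]
where the $\xi_i$ are $a$ consecutive odd powers of $q$. The $k$-th power sum of the reciprocal zeros is $\sum_i\xi_i^k$ for odd $k$, and $(\sum_i\xi_i^{k/2})^2$ for even $k$. These vanish for all $k$ not divisible by $2t$ exactly when $t$ is even and $t\mid a$. The remaining layer $\{\epsilon_i\pm\epsilon_j\}$, with $j$ in the tail, is then free too.

\subsubsection*{Exceptional types}
Suppose first that $L$ is maximal. If it is balanced, $d$ divides the degree $\sum_{\al\in C}d/\ell_\al$ for every layer. The degrees of the positive layers are as follows.
\begin{center}\small
\begin{tabular}{ll}
$G_2$, $3\nmid d$ & $(2,1,2)$, $(4,1)$\\
$G_2$, $3\mid d$ & $(8,1)$, $(6,3,2)$\\
$F_4$, $d$ odd & $(14,1)$, $(12,6,2)$, $(6,9,2,3)$, $(8,7)$\\
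$F_4$, $d$ even & $(16,8)$, $(12,12,4,3)$, $(18,9,2)$, $(20,1)$\\
$E_6$ & $(16)$, $(20,1)$, $(20,5)$, $(18,9,2)$, $(20,5)$, $(16)$\\
$E_7$ & $(32,1)$, $(35,7)$, $(30,15,2)$, $(24,18,8,3)$, $(30,15,5)$, $(32,10)$, $(27)$\\
$E_8$ & $(64,14)$, $(56,28,8)$, $(42,35,14,7)$, $(30,30,20,15,6,5)$,\\
& $(40,30,20,10,4)$, $(48,30,16,3)$, $(54,27,2)$, $(56,1)$
\end{tabular}
\end{center}
Each row is ordered by the omitted simple root.

In any root system, the positive roots of odd height outnumber those of even height by the number of odd exponents. For $E_7$ and $E_8$ this number is the rank, and it is smaller for $L$. This excludes even $d$ for these two groups. The surviving cases are the following.
\begin{itemize}
\item For $D_5\subset E_6$ the sum is $[8]_\xi(1+\xi^3)$, so $d\in\{2,4,8\}$.
\item For $E_6\subset E_7$ the sum is $[9]_\xi(1+\xi^4+\xi^8)$, so $d\in\{3,9\}$.
\item In the four cases with $d=5$ or $7$, each layer is the set of weights of an $L$-module with a tensor factor $\bigwedge^j\C^d$, where $0<j<d$. Its sum is divisible by $\binom dj_\xi$, so the layer is free.
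\item For $C_3\subset F_4$ with $d\mid8$, the first layer has eight long roots, with $(\rho,\al)=2,4,6,8,8,10,12,14$. The second has six short roots, with values $5,6,7,9,10,11$, and one long root, with value $16$. The second is free only for $d=8$, and then so is the first.
\end{itemize}

If $L$ is balanced, so is every larger standard Levi subgroup, since its layers are unions of layers of $L$. A nonmaximal example must therefore lie in $E_6$, and omit either $\al_3,\al_5$ with $d=5$, or $\al_1,\al_6$ with $d\mid8$. In the first case the layer of $\al_3$ has six roots and is not free. In the second $L=D_4$ and every layer has sum $[4]_\xi(1+\xi^3)$, so $L$ is balanced exactly when $d\mid4$.

\subsection{Proof of Theorem~\ref{Thm_class}: necessity}
Theorem~\ref{Thm_main} shows that (2) implies (1). We now assume (1) and prove (2) in three steps.

\subsubsection*{Step 1: $D_\rho=E_y$ for every $L$-minimal $y$}
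Let $\varpi\in\zz$ be the sum of the fundamental weights attached to the simple roots outside $L$. Give $e^\mu|_\zz$ the degree $(\mu,\varpi)$, and expand reciprocals as series of decreasing degree. Take $x=y+Md\rho$ with $M$ a large integer, so that $x$ is strictly dominant and $\Phi_x=\Phi_y$. For $w\notin W_L$ the degree of $e^{wx-x}$ tends to $-\infty$ with $M$.

Work modulo terms whose degree tends to $-\infty$. By \eqref{Eq_G}, the function $e^{-x}(h)\chi_\la(\rho+h)$ reduces to $\Theta_x^L(\rho)D_\rho^{-1}$, and $\Theta^L_x(\rho)\neq0$ by Lemma~\ref{Lem_qdim}. The function $\psi_\la(u^{-1}h)$ on $\zz$ depends only on $W_LuW_x$. By \eqref{Eq_H}, its product with $e^{-x}$ reduces to a multiple of $E_y^{-1}$ if $u\in W_LW_x$, and to zero otherwise. So $D_\rho^{-1}$ agrees with a multiple of $E_y^{-1}$ down to arbitrarily low degree. Both series have a single leading term, with coefficient $1$, so they are equal.

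\subsubsection*{Step 2: reduction to a few layers}
Fix a line in $\zz^*$ containing the restriction of a root outside $L$. The roots whose restrictions lie on it form a parabolic subsystem $\Psi$. Its base consists of the simple roots of $L$ and one more positive root $\gamma$. Put $\beta=\gamma^*|_\zz$. The positive layers in $\Psi$ are the $C_k=C_{k\beta}$, where $k\leq6$ because coefficients of roots are at most $6$. Write $F_k=F_{C_k,\rho}$.

Take logarithms in Step~1, keep the terms on the chosen line, and take complex conjugates. This gives
\begin{equation}\label{Eq_ray}
\prod_kF_k(z^k)=\prod_k(1-z^{kd})^{m_k},\qquad m_k=\abs{C_k\cap\Phi_y},
\end{equation}
for every $L$-minimal $y$. In particular $m_k$ does not depend on $y$.

Let $f_k(j)$ be the order of $F_k$ at $q^{-j}$. The base of $\Psi$ is part of a base of $\Phi$. So each homomorphism $\theta_{\rho,w}$ from the proof of Lemma~\ref{Lem_free} has the form $q^{(y,\cdot)}$ with $y\in P$, and such a $y$ is $L$-minimal. Counting $C_k\cap\Phi_y$ for these $y$ shows that
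\begin{equation}\label{Eq_div}
f_k(j)=m_k\quad\text{whenever $\gcd(k,d)$ divides $j$}.
\end{equation}
In particular $C_1$ is free.

Suppose that $F_k\neq(1-z^d)^{m_k}$ for some $k$, and take the largest such $k$. Then \eqref{Eq_ray} remains true with both products cut off at $k$. Let $j$ be coprime to $\gcd(k,d)$. After changing $j$ by a multiple of $d$ we may assume it is coprime to $k$. For $z=q^{-j/k}$ the number $z^d$ has order $k$, so only the $k$-th factor on each side can vanish. Hence
\begin{equation}\label{Eq_cop}
f_k(j)=m_k\quad\text{whenever $j$ is coprime to $\gcd(k,d)$}.
\end{equation}
If $\gcd(k,d)$ is $1$ or a prime, then \eqref{Eq_div} and \eqref{Eq_cop} cover all $j$, which is a contradiction. Therefore $k\in\{4,6\}$ and $k\mid d$.

\subsubsection*{Step 3: the remaining layers}
The component of $\Psi$ containing $\gamma$ now has type $F_4$, $E_7$ or $E_8$. Replacing $\rho$ by the Weyl vector of that component only multiplies $z$ by a $d$-th root of unity. So we may assume that this component is $\Phi$.

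In each case below $\ell_\al=d$ on $C_k$. By \eqref{Eq_div} and \eqref{Eq_cop}, the roots of $C_k$ with $(\rho,\al)\equiv0\pmod k$ number $m_kd/k$, and so do those with $(\rho,\al)\equiv1\pmod k$.

For $(E_8,\al_3)$ and $(E_8,\al_4)$ with $k=4$, the free layer $C_1$ has $42$ or $30$ roots, contradicting $4\mid d$. The other cases are these.
\begin{center}
\begin{tabular}{lll}
$(\Phi,\gamma)$ & $k$ & values of $(\rho,\al)$ on $C_k$\\ \hline
$(F_4,\al_2)$ & $4$ & $9,10,11$\\
$(E_8,\al_4)$ & $6$ & $25,26,27,28,29$\\
$(E_8,\al_5)$ & $4$ & $19,20,21,21,22,22,23,23,24,25$\\
$(E_7,\al_4)$ & $4$ & $15,16,17$\\
$(E_8,\al_6)$ & $4$ & $27,28,29$
\end{tabular}
\end{center}
In the first three rows the two counts differ. In the last two they force $d=4$ and $m_4=1$.

For $(E_7,\al_4)$ the weight $y=\rho+\varpi_2$ is $L$-minimal and takes the values $17,18,19$ on $C_4$. This contradicts $m_4=1$.

For $(E_8,\al_6)$ the heights in $C_2$ have generating function $\xi^9[3]_\xi[5]_\xi(1+\xi^4)$. Thus $f_2(0)=6$ and $f_2(2)=8$, contradicting \eqref{Eq_div}.

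Hence every positive layer is free, and by complex conjugation so is every negative one. \qed

\subsection{Proof of Proposition~\ref{Prop_terms}}
The number $\abs{U_\la}$ depends only on the conjugacy class of $\Phi_x$. For $\la=0$ we have $1\in U_0$. Moreover $p_1\geq1$, because $\rho-\delta_\rho$ is dominant for $\Phi_\rho^+$. The $p_u$ are positive with sum $1$, so $\abs{U_0}=1$. This proves the claim when $\Phi_x$ is conjugate to $\Phi_\rho$. For $L=G$ there is nothing more to prove, so we go through the table.

\subsubsection*{Classical types}
Take coordinates modulo $t$, with $t$ as in Section~\ref{Sec_table}. If $y=ux$ is $L$-minimal, its entries in each block are spread as evenly as possible over the $t$ residues. Call a block \emph{irregular} if $t$ does not divide its size. There is at most one such block. In type $A$ the residues in every block are therefore determined by $x$, and $\abs{U_\la}\leq1$.

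In the other types, let the \emph{record} of $y$ consist of the multiset of residues in each block and the multiset of residues up to sign in the tail. If there is no irregular block, $x$ determines the record. An irregular block has one surplus or one missing residue $j$. Apply Lemma~\ref{Lem_free} to the layer joining this block to the tail. It shows that the residues $\pm y_i$ of the tail are equidistributed, after adjoining $0$ in type $B$, and $0$ and $d/2$ in type $C$ with $d$ even. So $x$ determines $\pm j$, and there are at most two records.

Let $\widetilde W_x$ be the group of signed permutations fixing $x$ modulo $t$. Let $\widetilde W_L$ be generated by $W_L$ and the sign changes in the tail. The elements $u$ with a given record lie in a single double coset $\widetilde W_Lu\widetilde W_x$.
\begin{itemize}
\item In type $C$, and in type $B$ with $d$ odd, these groups are $W_x$ and $W_L$.
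\item In type $B$ with $d$ even there is one record, $\widetilde W_L=W_L$, and $W_x$ has index at most two in $\widetilde W_x$.
\item In type $D$, the group $\widetilde W_x$ is generated by $W_x$ and the sign changes of coordinates with $2x_i\equiv0$. If there is an irregular block and $b>0$, each such residue occurs in the tail, so $W\cap\widetilde W_Lu\widetilde W_x=W_LuW_x$. Otherwise $d$ is odd and $\widetilde W_x\cap W=W_x$. A record then gives at most two double cosets, and only one if $b=0$.
\end{itemize}
In all cases $\abs{U_\la}\leq2$.

\subsubsection*{Exceptional types}
Let $u\in U_\la$ and $y=ux$. In type $E$, writing $\hgt_y$ for height in $\Phi_y$,
\[
p_u=\prod_{\al\in\Phi^+_\rho\setminus\Phi_L}\frac{\hgt\al}{d}\Bigg/\prod_{\al\in\Phi_y^+\setminus\Phi_L}\hgt_y\al .
\]
It suffices to show that $p_u\geq1/3$.
\begin{itemize}
\item For $(E_6,2)$ and $(E_7,3)$ the system $\Phi_x$ has $16$ and $18$ positive roots. The only such subsystems are the conjugates of $A_5A_1$ and $A_5A_2$ \cite{Dynkin52}. So $\Phi_x$ is conjugate to $\Phi_\rho$.
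\item For $(E_6,8)$ and $(E_7,9)$ there are $2$ and $4$ positive roots, so the denominator is at most $2$.
\item For $(E_6,4)$ there are $7$ positive roots. The numerator is $4$ and the denominator is at most $12$, its value for $A_3A_1$.
\item For $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$, the set $\Phi_y\cap\Phi_L$ is empty. So $\hgt_y\al\leq k$ on the $k$-th layer, and the denominator is at most $\prod_kk^{m_k}$. These bounds are $2,24,2,1152$, while the numerators are $2,24,2,576$.
\end{itemize}
In $F_4$ we have $\bar\pi_\rho(\rho)=32\cdot32\cdot64$. Here $\Phi_y^+$ has two roots in the first layer, which are long and simple in $\Phi_y$, and so have $(\delta_y,\al^*)=32$. If the third root is not simple, its $\al^*$ is the sum of the other two. In either case $(\delta_y,\al^*)\leq64$, so $p_u\geq1$.

Finally take $D_4\subset E_6$, $d=4$ and $x\equiv\varpi_1+\varpi_2+\varpi_6\pmod{4P}$. Then $\Phi_x$ has type $A_3A_1$, and $\Phi_y^+\cap\Phi_L$ is a single simple root of $\Phi_y$. Hence every $p_u$ equals $1/3$, and $\abs{U_\la}=3$. \qed

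\subsection{An example}
Let $G=E_7$, $d=3$ and $L=E_6$, and put $X=e^{3\al_7}(h)$. The function $\chi_\la(\rho+h)$ vanishes unless $\Phi_x$ has type $A_5A_2$. In that case $\psi_\la$ is the product of an $\mathrm{SL}_6$-character $s_\mu$ and an $\mathrm{SL}_3$-character, of dimension $D$ say, and there is one term.

The positive layer meets $\Phi_{ux}$ in nine roots, which forces the grading of $A_5$ by its middle node. The constant $\chi_\la(\rho)/\psi_\la(0)$ is real, and by \eqref{Eq_qdim} its modulus is $1/3$. Hence
\[
\chi_\la(\rho+h)=\pm\frac D3\,s_\mu\big(X^{1/2},X^{1/2},X^{1/2},X^{-1/2},X^{-1/2},X^{-1/2}\big).
\]
For the $56$-dimensional representation the value is $\pm(X^{1/2}+X^{-1/2})$, since both $27$-dimensional summands under $E_6$ have trace zero.

\subsection{Proof of Theorem~\ref{Thm_univ}}
Take $n\geq\max(\abs{\la},2)$ and $G=\mathrm{Spin}_{2N+1}$, so that $(\epsilon_i,\epsilon_i)=2$. Let $d=t$ for odd $t$ and $d=2t$ for even $t$. Then $\zeta=q^2$ is a primitive $t$-th root of unity. Let $L$ have $n$ blocks of size $t$ and a tail of rank $b$. It is balanced by Theorem~\ref{Thm_class}.

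Choose $\nu\in\Z^N$ with entries $0,1,\dots,t-1$ in each block, and such that $\zeta^{\pm\nu_i}$ runs over $A$ on the tail. Then $\Phi_\nu\cap\Phi_L$ is empty, so $\nu$ is $L$-minimal. If $h\in\zz$ has coordinate $h_k$ on the $k$-th block, put $X_k^{1/2}=q^{th_k}$ and $\mathbf X=(X_1^{\pm},\dots,X_n^\pm)$.

By (U2), the values at $\nu+h$ of the characters of highest weights $\la$ and $\la+(\frac12,\dots,\frac12)$ are
\begin{equation}\label{Eq_spin}
(\varphi_t^A\so_\la)(\mathbf X)\qquad\text{and}\qquad
K\prod_{k=1}^n\big(X_k^{1/2}-(-1)^tX_k^{-1/2}\big)\,(\varphi_t^A\sp_\la)(\mathbf X).
\end{equation}
Here $K$ is a constant, which is nonzero because $-1\notin A$. The entries of $x$ are the beta numbers plus $\kappa$, where $\kappa=\frac12$ in the first case and $\kappa=1$ in the second. Negating an entry interchanges the runners $r$ and $s$ with $r+s+2\kappa\equiv0\pmod t$. The pairs with $r\neq s$ are those indexing the factors $R_{r,s}$. We call the other runners \emph{unpaired}.

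Suppose that $c_u\neq0$ in \eqref{Eq_main}, and put $y=ux$. Each block of $y$ contains every residue once, and the residues in the tail are distinct up to sign. No tail entry has $2y_i\equiv0\pmod t$, since otherwise a column of the tail's Weyl numerator $\det(\zeta^{\nu_jy_i}-\zeta^{-\nu_jy_i})$ would vanish. Hence $n_r+n_s-2n\in\{0,1\}$ for each pair, and $n_r=n$ for each unpaired runner. If these conditions fail, \eqref{Eq_spin} vanishes. Assume that they hold. We identify the factors of $\psi_\la(u^{-1}h)$.

A pair $(r,s)$ gives a general linear factor of rank $n_r+n_s$. Negate the coordinates on runner $s$. By the definition of the $t$-quotient, the highest weight is then
\[
\big(\lar{r}_1,\lar{r}_2,\dots,-\lar{s}_2,-\lar{s}_1\big)
\]
up to a power of the determinant. The variables are $\mathbf X$ together with $n_r+n_s-2n$ ones, so the determinant is $1$. By (U3) this factor is $R_{r,s}(\mathbf X)$.

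On an unpaired runner $r$ put $\mu=\lar{r}$. The entries of $x/t$ on this runner are $\mu_k+n-k+(r+\kappa)/t$. There are four cases.
\begin{itemize}
\item If $t$ is odd and $\kappa=\frac12$, the factor has type $B_n$ and equals $\so_\mu(\mathbf X)$.
\item If $t$ is odd and $\kappa=1$, it has type $B_n$ and equals $\prod_k(X_k^{1/2}+X_k^{-1/2})\,\sp_\mu(\mathbf X)$.
\item If $t$ is even, $\kappa=1$ and $r=t-1$, it has type $C_n$ and equals $\sp_\mu(\mathbf X)$.
\item If $t$ is even, $\kappa=1$ and $r=(t-2)/2$, it has type $D_n$. Depending on $u$, it is the character $\psi^+$ of highest weight $\mu+(\frac12,\dots,\frac12)$, or its image $\psi^-$ under $X_1^{1/2}\mapsto X_1^{-1/2}$.
\end{itemize}
In the last case \eqref{Eq_spin} changes sign under $X_1^{1/2}\mapsto X_1^{-1/2}$, while all the other factors are invariant. So only $\psi^+-\psi^-$ occurs. By the determinantal Weyl formulas it equals $\prod_k(X_k^{1/2}-X_k^{-1/2})\,\so_\mu(\mathbf X)$.

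Now cancel the product over $k$ in \eqref{Eq_spin}. For $f=\so$ or $\sp$ we find that $\varphi_t^Af_\la$ and $c\,\Pi$ agree at $\mathbf X$, where $\Pi$ is the product of universal characters in the theorem and $c$ is a constant. This also holds, with $c=0$, when the conditions on the $n_r$ fail. Evaluation at $\mathbf X$ is injective in degrees at most $n$, so $\varphi_t^Af_\la=c\,\Pi$.

It remains to find $c$. The component of $\Pi$ of highest degree is $\prod_rs_{\lar{r}}$. By (U4),
\[
\varphi_t^Af_\la=\sum_\mu f_\mu(A)\,\varphi_ts_{\la/\mu}.
\]
By (U1), only $\mu=\tilde\la$ contributes in that degree. Hence $c=\sgn_t(\la/\tilde\la)f_{\tilde\la}(A)$. \qed

\section{Other factorisations}\label{Sec_other}

\subsection{The orthogonal character}
The involution $f\mapsto f[-X]$, given by $p_k\mapsto-p_k$, commutes with $\varphi_t$. It sends $\sp_{\la'}$ to $(-1)^{\abs{\la}}\mathrm{o}_\la$. Up to sign it also sends $\rs_{\la',\mu'}$ to $\rs_{\la,\mu}$, and $\so_{\la'}$ to the character $\so^-_\la$ of \cite{Albion23}. Applying it to the second formula of Theorem~\ref{Thm_univ} factorises $\mathrm{o}_\la$ at the twisted alphabet with $A$ subtracted. For empty $A$ this is \cite[Theorem~3.2]{Albion23}. Thus the symplectic and orthogonal factorisations with $t$ even come from spin characters of type $B$, although the corresponding Levi subgroups of types $C$ and $D$ are not balanced.

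\subsection{Additional variables}
In type $A$, take $n$ blocks of size $d$ and one of size $m<d$. Theorem~\ref{Thm_main} then has at most one term. The cases $m=0$ and $m=1$ are Littlewood's two factorisations, and the general case is that of Kumari \cite[Theorem~2.2]{Kumari22}. The freedom in $\nu$ allows any $m$ distinct $d$-th roots of unity in the last block. Adjoining free variables usually destroys balance, as for the alphabets of \cite{Marin26a,Marin26b}. Theorem~\ref{Thm_expand} still applies to these, with the quotients $E_{ux}/D_\nu$ as prefactors.

Theorem~\ref{Thm_main} allows every $L$-minimal base point $\nu$, but the converse in Theorem~\ref{Thm_class} concerns only $\nu=\rho$. We have not classified the other base points at which \eqref{Eq_main} might hold for an unbalanced $L$.

\begin{thebibliography}{99}

\bibitem{Albion23}
S. P. Albion, \textit{Universal characters twisted by roots of unity},
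Algebr. Comb. \textbf{6} (2023), 1653--1676.

\bibitem{Albion25}
S. Albion, \textit{Character factorisations, $z$-asymmetric partitions and plethysm},
arXiv:2501.18520.

\bibitem{AK22}
A. Ayyer and N. Kumari, \textit{Factorization of classical characters twisted by roots of unity},
J. Algebra \textbf{609} (2022), 437--483.

\bibitem{AK25}
A. Ayyer and N. Kumari, \textit{Further results for classical and universal characters twisted by roots of unity},
arXiv:2501.00275.

\bibitem{Bourbaki}
N. Bourbaki, \textit{Lie Groups and Lie Algebras, Chapters 4--6}, Springer, Berlin, 2002.

\bibitem{Dynkin52}
E. B. Dynkin, \textit{Semisimple subalgebras of semisimple Lie algebras},
Mat. Sbornik N.S. \textbf{30} (1952), 349--462.

\bibitem{EKV09}
A. G. Elashvili, V. G. Kac and E. B. Vinberg, \textit{On exceptional nilpotents in semisimple Lie algebras},
J. Lie Theory \textbf{19} (2009), 371--390.

\bibitem{GKRS98}
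B. Gross, B. Kostant, P. Ramond and S. Sternberg, \textit{The Weyl character formula, the half-spin representations, and equal rank subgroups},
Proc. Natl. Acad. Sci. USA \textbf{95} (1998), 8441--8442.

\bibitem{Karmakar26a}
C. Karmakar, \textit{Characters of $E_6(\C)$, $E_7(\C)$ and $E_8(\C)$ at involutions},
arXiv:2612.01171.

\bibitem{Karmakar26b}
C. Karmakar, \textit{Characters of the complex exceptional groups at elements of order $3$},
arXiv:2612.01148.

\bibitem{Koike89}
K. Koike, \textit{On the decomposition of tensor products of the representations of the classical groups: By means of the universal characters},
Adv. Math. \textbf{74} (1989), 57--86.

\bibitem{Koike97}
K. Koike, \textit{Representations of spinor groups and the difference characters of $SO(2n)$},
Adv. Math. \textbf{128} (1997), 40--81.

\bibitem{KT87}
K. Koike and I. Terada, \textit{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$},
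J. Algebra \textbf{107} (1987), 466--511.

\bibitem{Kostant76}
B. Kostant, \textit{On Macdonald's $\eta$-function formula, the Laplacian and generalized exponents},
Adv. Math. \textbf{20} (1976), 179--212.

\bibitem{Kumari22}
N. Kumari, \textit{Factorization of classical characters twisted by roots of unity: II},
arXiv:2212.12477.

\bibitem{Lecouvey09a}
C. Lecouvey, \textit{Parabolic Kazhdan--Lusztig polynomials, plethysm and generalized Hall--Littlewood functions for classical types},
European J. Combin. \textbf{30} (2009), 157--191.

\bibitem{Lecouvey09b}
C. Lecouvey, \textit{Stabilized plethysms for the classical Lie groups},
J. Combin. Theory Ser. A \textbf{116} (2009), 757--771.

\bibitem{Littlewood40}
D. E. Littlewood, \textit{The Theory of Group Characters and Matrix Representations of Groups},
Oxford University Press, London, 1940.

\bibitem{Lusztig93}
G. Lusztig, \textit{Introduction to Quantum Groups}, Birkh\"auser, Boston, 1993.

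\bibitem{Macdonald95}
I. G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, second edition,
Oxford University Press, New York, 1995.

\bibitem{Marin26a}
C. Mar\'in, \textit{Schur polynomials twisted by roots of unity and reciprocal pairs: exactly three factors, and where they vanish},
arXiv:2608.09619.

\bibitem{Marin26b}
C. Mar\'in, \textit{Schur polynomials twisted by roots of unity and reciprocal pairs: torsion filters, fusion quotients, and total unimodularity at odd order},
arXiv:2608.18302.

\bibitem{NPP25}
S. Nadimpalli, S. Pattanayak and D. Prasad, \textit{Character theory at a torsion element},
arXiv:2504.14684.

\bibitem{Prasad16}
D. Prasad, \textit{A character relationship on $\GL_n(\C)$},
Israel J. Math. \textbf{211} (2016), 257--270.

\end{thebibliography}
\end{document}
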